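\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mi}{\mathbf{i}}

\begin{document}
\title{Minimizing cycles in tournaments: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linial and Morgenstern conjectured that, once the density of 3-cycles in a tournament is prescribed, the density of 4-cycles is asymptotically smallest in a random blow-up of a transitive tournament. Ma and Tang proved the corresponding statement for cycles of every length $\ell\geq 4$ with $\ell\not\equiv 2\pmod 4$, provided that the density of 3-cycles is within $1/(10\ell^2)$ of $1/8$.

We give a short proof of their theorem, in which a single inequality, summed over the eigenvalues, takes the place of their optimization problems. The proof works for all 3-cycle densities in $[1/32,1/8]$, a range that does not depend on $\ell$.
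\end{abstract}

\section{Introduction}
This note concerns the number of directed cycles in a tournament. For an $n$-vertex tournament $T$, the {\it density} $t(C_\ell,T)$ of $\ell$-cycles is the number of sequences $(v_1,\dots,v_\ell)$ of vertices with $v_1\to v_2\to\dots\to v_\ell\to v_1$, divided by $n^\ell$.

The largest possible density is now known asymptotically for every $\ell$. The bound $t(C_3,T)\leq \frac18$ goes back to Kendall and Babington Smith \cite{KS}. Grzesik, Kr\'al', Lov\'asz and Volec \cite{GKLV} showed that the random tournament is extremal when $4\nmid \ell$, and Fang and Huang \cite{FH} showed that the carousel tournament is extremal when $4\mid\ell$.

The smallest density is zero, so the minimization problem needs a constraint. Linial and Morgenstern \cite{LM} proposed fixing $t(C_3,T)$. Their candidate for the minimizer is a {\it random blow-up} of a transitive tournament. Given $z\in(0,1]$, take $\lfloor z^{-1}\rfloor$ parts of about $zn$ vertices each, and one more part holding the remaining vertices. Order the parts, direct all arcs between parts forwards, and direct the arcs inside each part at random. With high probability, the density of $\ell$-cycles is $\gamma_\ell(z)+o(1)$, where
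$$\gamma_\ell(z)=2^{-\ell}\Big(\lfloor z^{-1}\rfloor z^\ell+\big(1-\lfloor z^{-1}\rfloor z\big)^\ell\Big).$$
The map $\gamma_3$ is a bijection from $(0,1]$ to $(0,\frac18]$, so we may define $g_\ell$ on $[0,\frac18]$ by $g_\ell(0)=0$ and $g_\ell(\gamma_3(z))=\gamma_\ell(z)$.

\begin{conj}[Linial and Morgenstern \cite{LM} for $\ell=4$; Ma and Tang \cite{MT} in general]\label{conj}
Fix $\ell\geq 4$ with $\ell\not\equiv 2\pmod 4$. As $n\to\infty$, all $n$-vertex tournaments $T$ satisfy
$$t(C_\ell,T)\geq g_\ell(t(C_3,T))-o(1).$$
\end{conj}

Chan, Grzesik, Kr\'al' and Noel \cite{CGKN} used eigenvalues to prove the case $\ell=4$ for $t(C_3,T)\geq\frac1{72}$. For general $\ell$, the main theorem of Ma and Tang is the following.

\begin{theo}[Ma and Tang \cite{MT}]\label{MTtheo}
For each $\ell\geq4$ with $\ell\not\equiv2\pmod 4$, Conjecture~\ref{conj} is true in the range $t(C_3,T)\geq \frac18-\frac{1}{10\ell^2}$.
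\end{theo}

They also remark, without giving the details, that their methods reach $\frac1{72}$ when $\ell=5$ and $\frac18-O(\frac1\ell)$ when $\ell\equiv0,1\pmod4$. Since $\frac18-\frac1{10\ell^2}>\frac1{32}$, Theorem~\ref{MTtheo} is contained in the next statement, which is the one we prove.

\begin{theo}\label{main}
Let $\ell\geq4$ with $\ell\not\equiv2\pmod4$. Every $n$-vertex tournament $T$ with $t(C_3,T)\geq\frac1{32}$ satisfies
$$t(C_\ell,T)\geq g_\ell(t(C_3,T))-\frac{\ell}{2n}.$$
\end{theo}

This covers every density at which the random blow-up has at most two nonempty parts, and that construction shows that the bound is asymptotically sharp.

The proof in \cite{MT} reduces Theorem~\ref{MTtheo} to a family of optimization problems for the eigenvalues of a matrix $A$ associated with $T$. It then removes the imaginary parts one at a time, by an induction with several cases. The base of the induction is a separate theorem on the $q$-norms of probability vectors, and the case $\ell=4$ is quoted from \cite{CGKN}. We need none of these steps. For one explicit number $c$, we show that $\tr A^\ell-c\tr A^3$ does not increase when the eigenvalues are replaced by their real parts, nor when all of these but the largest are then merged into one. Two real numbers remain, and the binomial theorem finishes the proof. The only outside result used is the Perron--Frobenius theorem.

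Several ingredients come from earlier work. The spectral setting is that of \cite{CGKN}, and the fact that the eigenvalues have nonnegative real parts goes back to Brauer and Gentry \cite{BG}. From \cite{MT} we take the idea of comparing an eigenvalue with its real part, and that of bounding a conjugate pair by means of $\tr A^2\geq0$. Summing over the spectrum a bound that is linear in the real part is the method of \cite{GKLV} for the maximization problem.

Section~\ref{sec:power} contains the inequality that we apply to each eigenvalue. Theorem~\ref{main} is proved in Section~\ref{sec:cycles}, and Section~\ref{sec:remarks} comments on its hypotheses.

\section{An inequality for complex powers}\label{sec:power}
For odd $\ell$ and $\re z\geq0$, the estimate $|\re z^\ell|\leq \ell|z|^{\ell-1}\re z$ plays a role in both \cite{GKLV} and \cite{MT}. We need a version of its lower half that is exact on the real axis and also allows $4\mid \ell$.

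\begin{lem}\label{power}
Let $\ell\geq4$ with $\ell\not\equiv2\pmod4$, and let $z=a+b\mi$ with $a\geq0$ and $b\in\mathbb R$. Then
$$\re z^\ell\geq a^\ell-\ell a\big(|z|^{\ell-1}-a^{\ell-1}\big).$$
\end{lem}

\begin{proof}
We first check that, for every integer $m\geq0$ with $m\not\equiv1\pmod4$,
\begin{equation}\label{equ:sin}
\sin m\theta\leq m\sin\theta\cos\theta\qquad\text{for }0\leq\theta\leq\pi/2.
\end{equation}
Equality holds for $m=0$ and $m=2$. For $m=3$, use $\sin3\theta=(4\cos^2\theta-1)\sin\theta$ and $4\cos^2\theta-1\leq3\cos^2\theta\leq3\cos\theta$. The inequality passes from $m$ to $m+4$ because
$$\sin\big((m+4)\theta\big)-\sin m\theta=2\cos\big((m+2)\theta\big)\sin2\theta\leq4\sin\theta\cos\theta.$$

By conjugation we may assume $b\geq0$. Let $w=a+s\mi$ with $s\geq0$. Writing $w$ in polar form and taking $m=\ell-1$ in \eqref{equ:sin} gives $\im w^{\ell-1}\leq(\ell-1)as|w|^{\ell-3}$. Hence
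$$\frac{d}{ds}\Big(\re w^\ell+\ell a|w|^{\ell-1}\Big)=-\ell\im w^{\ell-1}+\ell(\ell-1)as|w|^{\ell-3}\geq0.$$
Comparing the values at $s=0$ and $s=b$ proves the lemma.
\end{proof}

\section{Cycles in tournaments}\label{sec:cycles}

\subsection{Some preliminaries}
For an integer $m\geq 3$, write
$$P_m(x)=(1+x)^m+(1-x)^m=2\sum_{k\geq0}\binom{m}{2k}x^{2k},$$
so that $P_3(x)=2+6x^2$. For $x\in[0,1]$ we have $\gamma_m(\frac{1+x}2)=4^{-m}P_m(x)$, and therefore
\begin{equation}\label{equ:g}
g_\ell\big(4^{-3}P_3(x)\big)=4^{-\ell}P_\ell(x).
\end{equation}

Let $T$ be a tournament on $\{1,\dots,n\}$. Let $M$ be its adjacency matrix, whose $(u,v)$ entry is $1$ if $u\to v$ and $0$ otherwise. We work with
$$A=\frac4n\Big(M+\frac12I\Big),$$
which is nonnegative and has trace $2$. For every $m\geq3$,
\begin{equation}\label{equ:trace}
t(C_m,T)<4^{-m}\tr A^m\leq t(C_m,T)+\frac{m}{2n}.
\end{equation}
To see this, expand $\tr(M+\frac12I)^m$ as a sum over sequences of $m$ vertices. The sequences in which cyclically consecutive vertices are distinct contribute $n^m\,t(C_m,T)$ in total. There are at most $mn^{m-1}$ others. Each of them contributes an amount in $[0,\frac12]$, and the constant sequences contribute a positive amount.

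The next lemma collects everything we use about the spectrum.

\begin{lem}\label{spectrum}
Suppose that $\tr A^3>2$. Then there is $y\in(0,1]$ such that the eigenvalues of $A$, with multiplicity, can be listed as $\lambda_1=1+y$ and $\lambda_j=a_j+b_j\mi$ for $2\leq j\leq n$, where $a_j,b_j$ are real and
\begin{itemize}
\item[(i)] $a_j\geq0$ for all $j\geq2$, and $\sum_{j\geq2}a_j=1-y$;
\item[(ii)] $\tr A^3\leq P_3(y)$;
\item[(iii)] $|\lambda_j|^2\leq1+y^2$ for all $j\geq2$.
\end{itemize}
\end{lem}

\begin{proof}
Every entry of $A+A^{\top}$ equals $4/n$. Thus an eigenvalue $\lambda$ with unit eigenvector $v$ satisfies
$$2\re\lambda=v^*(A+A^\top)v=\frac4n\Big|\sum_i v_i\Big|^2\geq0.$$
By the Perron--Frobenius theorem, the spectral radius of the nonnegative matrix $A$ is an eigenvalue; call it $\lambda_1$. Write $\lambda_j=a_j+b_j\mi$ for all $j\geq1$. Then $0\leq a_j\leq\lambda_1$ and $\sum_ja_j=\tr A=2$, so
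$$2<\tr A^3=\sum_j\big(a_j^3-3a_jb_j^2\big)\leq\sum_ja_j^3\leq2\lambda_1^2.$$
It follows that $\lambda_1=1+y$ with $0<y\leq1$, and (i) holds. So does (ii), since $\sum_{j\geq2}a_j^3\leq(1-y)^3$.

If $j\geq2$ and $\lambda_j$ is real, then (iii) follows from (i). Otherwise $\overline{\lambda_j}=\lambda_k$ for some $k\notin\{1,j\}$. As $\sum_i(a_i^2-b_i^2)=\tr A^2\geq0$, we have $2b_j^2\leq\sum_ia_i^2$. Adding $2a_j^2=2a_ja_k$ to both sides gives
$$2|\lambda_j|^2\leq(1+y)^2+\sum_{i\geq2}a_i^2+2a_ja_k\leq(1+y)^2+\Big(\sum_{i\geq2}a_i\Big)^2=2+2y^2.\qedhere$$
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Since $t(C_3,T)\geq\frac1{32}$, we can write $t(C_3,T)=4^{-3}P_3(x)$ with $x\geq0$. By \eqref{equ:trace}, $\tr A^3>P_3(x)\geq2$. Hence Lemma~\ref{spectrum} applies, and its part (ii) gives $x\leq y\leq1$. In view of \eqref{equ:g} and \eqref{equ:trace}, it is enough to prove that $\tr A^\ell\geq P_\ell(x)$. Put
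$$c=\frac{P_\ell(y)-P_\ell(0)}{P_3(y)-P_3(0)}=\frac13\sum_{k\geq1}\binom{\ell}{2k}y^{2k-2}.$$

We claim that for every $j\geq2$,
\begin{equation}\label{equ:key}
\re\big(\lambda_j^\ell-c\lambda_j^3\big)\ \geq\ a_j^\ell-ca_j^3\ \geq\ a_j\big((1-y)^{\ell-1}-c(1-y)^2\big).
\end{equation}

The first inequality is trivial if $b_j=0$, so suppose that $b_j\neq0$. By Lemma~\ref{spectrum},
$$a_j\leq1-y/2\qquad\text{and}\qquad|\lambda_j|\leq\sqrt{1+y^2}\leq1+y/2.$$
The function $s\mapsto s^{(\ell-1)/2}$ is convex on $[0,\infty)$, so its chord over $[a_j^2,|\lambda_j|^2]$ has slope at most that of its chord over $[(1-y/2)^2,(1+y/2)^2]$. Using $\ell\binom{\ell-1}{2k-1}=2k\binom{\ell}{2k}$ and $k\leq4^{k-1}$, we obtain
\begin{align*}
\ell\cdot\frac{|\lambda_j|^{\ell-1}-a_j^{\ell-1}}{b_j^2}
&\leq\ell\cdot\frac{(1+y/2)^{\ell-1}-(1-y/2)^{\ell-1}}{2y}\\
&=\sum_{k\geq1}\frac{k}{4^{k-1}}\binom{\ell}{2k}y^{2k-2}\leq3c.
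\end{align*}
Lemma~\ref{power} now gives $\re\lambda_j^\ell\geq a_j^\ell-3ca_jb_j^2$. Since $\re\lambda_j^3=a_j^3-3a_jb_j^2$, this is the first inequality in \eqref{equ:key}.

For the second, note that $2c\geq\frac23\binom\ell2\geq\ell-1$. The function $s\mapsto s^{\ell-1}-cs^2$ is therefore nonincreasing on $[0,1]$, and we compare its values at $a_j$ and $1-y$. This proves \eqref{equ:key}.

Sum \eqref{equ:key} over $j\geq2$, recalling that $\sum_{j\geq2}a_j=1-y$, and add $\lambda_1^\ell-c\lambda_1^3$ to both sides. The result is
\begin{equation}\label{equ:sum}
\tr A^\ell-c\tr A^3\geq P_\ell(y)-cP_3(y).
\end{equation}
Finally, $0\leq x\leq y$ implies $y^{2k}-x^{2k}\geq y^{2k-2}(y^2-x^2)$ for every $k\geq1$, whence
\begin{equation}\label{equ:chord}
P_\ell(y)-P_\ell(x)\geq6c(y^2-x^2)=c\big(P_3(y)-P_3(x)\big).
\end{equation}
Together, \eqref{equ:sum} and \eqref{equ:chord} give
$$\tr A^\ell\geq P_\ell(x)+c\big(\tr A^3-P_3(x)\big)\geq P_\ell(x).$$
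This proves Theorem~\ref{main}, and with it Theorem~\ref{MTtheo}.\qed

\section{Concluding remarks}\label{sec:remarks}
The condition $\ell\not\equiv2\pmod4$ enters only through \eqref{equ:sin}, which fails for $m\equiv1\pmod4$ at $\theta=\pi/2$. The condition cannot be dropped: for $\ell\equiv2\pmod4$, Ma and Tang \cite{MT} showed that one obtains fewer $\ell$-cycles by placing carousel tournaments in the parts of the blow-up.

The condition $t(C_3,T)\geq\frac1{32}$ ensures that the largest eigenvalue carries more than half of the trace, so that all the other eigenvalues can be merged into a single smaller one. Below $\frac1{32}$ the conjectured extremal tournaments have at least three parts, and this step is no longer available. Our argument does not address Conjecture~\ref{conj} in that range, and for $\ell=4$ the result of \cite{CGKN} remains stronger than Theorem~\ref{main}.

\end{document}
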